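\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eT}{\langle\epsilon\rangle_T}
\newcommand{\elam}{\varepsilon_{\mathrm{lam}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Dl}{\mathcal{D}^{\mathrm{lam}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ub}{\bar u}
\allowdisplaybreaks

\begin{document}

\title{Almost sure dissipation bounds for three-dimensional shear flow driven by a noisy wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible 3D Navier--Stokes equations between two walls a distance $h$ apart, one of which slides with a stationary ergodic velocity $X$. Almost surely, and at every Reynolds number, the long-time dissipation rate of every Leray--Hopf solution differs from that of the laminar flow by at most $C\,\E|X_0|^3/h$. For an Ornstein--Uhlenbeck process the laminar rate is explicit, the noise contributes an exponentially small error at high frequency, and all moments obey the same bounds. Up to a constant factor, our upper bound is the best one that follows from the mean momentum balance and the energy inequality.
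\end{abstract}

\maketitle

\section{INTRODUCTION}

A wall that drives a shear flow never moves at an exactly constant speed. Its fluctuations change the size of the shear, and they also create an unsteady boundary layer of their own. The purpose of this paper is to measure what each of these two effects adds to the dissipation of energy.

In the box $D=(0,L)^2\times(0,h)$ we consider the Navier--Stokes equations
\begin{equation}\label{NSE}
\partial_t u+u\cdot\nabla u-\nu\Delta u+\nabla p=0,\qquad \nabla\cdot u=0,
\end{equation}
where $u$ is $L$-periodic in $x_1$ and $x_2$, and
\begin{equation}\label{BC}
u(x_1,x_2,0,t)=X_t\,e_1,\qquad u(x_1,x_2,h,t)=0.
\end{equation}
Here $\nu>0$ is the viscosity, $e_1=(1,0,0)^{\top}$, and $X$ is a given real-valued process. Throughout, $c$ and $C$ are positive absolute constants unless stated otherwise. We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$.

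For a constant speed $U>0$, Kolmogorov's dissipation law predicts a time-averaged dissipation rate $\varepsilon$ of order $U^3/h$. Upper bounds of this order go back to Howard \cite{H72} and Busse \cite{B70}. Doering and Constantin \cite{DC92} used a background flow, an idea of Hopf \cite{H41}, to prove that $\varepsilon\le U^3/(8\sqrt2\,h)$ at large Reynolds number. The constant was later lowered \cite{NGH97,PK03}. Marchioro \cite{M94} considered a deterministic time-dependent speed, and Wang \cite{W97} more general geometries.

Fan, Jolly and Pakzad \cite{FJP21} took $X$ to be a stationary Ornstein--Uhlenbeck (OU) process with mean $U>0$, variance $s^2$ and decay rate $\theta$. Up to constants, their bound on the expected dissipation rate reads
\begin{equation}\label{FJP}
\varepsilon\lesssim\frac1h\Big(U^3+\frac{s^4}{U}+\frac{\nu\theta s^2}{U}+\frac{\nu^2\theta^2s^2(U^2+s^2)}{U^5}\Big)\qquad\text{for}\quad \frac{Uh}{\nu}>1 .
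\end{equation}
They also bounded the second moment, and they asked for a bound in which the limit superior in time is taken before the expectation. Fan, Pakzad, Tawri and Temam \cite{FPTT23} obtained a bound in expectation for L\'evy noise.

We replace \eqref{FJP} by the estimate
\begin{equation}\label{new}
\varepsilon\lesssim\frac1h\Big(|U|^3+s^3+s^2\sqrt{\nu\theta}+\frac{\nu(U^2+s^2)}{h}\Big),
\end{equation}
which holds almost surely and for all values of the parameters. It comes from a deterministic inequality. For any wall motion, the energy dissipated up to time $T$ differs from its laminar value by at most a constant times the initial energy plus $L^2\int_0^T|X_t|^3\,dt$. The roughness of $X$ therefore matters only through the heat equation, and no stochastic calculus is needed. This lets us treat all stationary ergodic wall motions with a finite third moment. For each of them we also show that the resulting bound cannot be improved, beyond a constant factor, using only the mean momentum balance and the energy inequality.

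The key step is to cut off the laminar flow where its local Reynolds number becomes of order one, and to use what remains as a background flow. A layer thickness that depends on the wall speed already appears in \cite{FJP21}. Vasseur and Yang \cite{VY23} used a maximal function to select scales near the wall in their cubic bound for layer separation from a steady shear. The energy stability of periodic Stokes layers was studied in \cite{KD72}. The mean momentum balance is used here in the spirit of \cite{H72,B70,S15}. The fields in our optimality proof are a time-dependent version of Busse's multiple boundary layer fields \cite{B70}; see \cite{DT19,K24} for related rigorous constructions.

\subsection*{Organization of this paper}
Section \ref{S:def} fixes the notation and the notion of solution, and Section \ref{S:res} states the results. The deterministic inequality is proved in Section \ref{S:path}. Long-time averages and moments are estimated in Sections \ref{S:avg} and \ref{S:mom}. Section \ref{S:opt} proves optimality, and Section \ref{S:con} describes what remains open. Two elementary lemmas are proved in the Appendix.

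\section{Definitions and Notations}\label{S:def}

A \textbf{\textit{stationary wall motion}} is a measurable, stationary, ergodic process $(X_t)_{t\in\R}$ with $\E|X_0|^3<\infty$. A stationary process given for $t\ge0$ extends to $t\in\R$ on a larger probability space. We put $U=\E X_0$ and define the spectral measure $\mu$ by $\E[X_tX_0]=\int e^{i\omega t}\,d\mu(\omega)$. The main example is the stationary OU process,
\begin{equation}\label{OU}
dX_t=\theta(U-X_t)\,dt+\sigma\,dW_t,\qquad s^2:=\frac{\sigma^2}{2\theta},
\end{equation}
with $U\in\R$ and $\theta,\sigma>0$. It is Gaussian and mixing, its covariance is $s^2e^{-\theta|t|}$, and
\[
d\mu=U^2\delta_0+\frac{s^2\theta}{\pi(\theta^2+\omega^2)}\,d\omega .
\]

We write $z=x_3$ and normalize by the area of a wall: $(f,g)=L^{-2}\int_Df\cdot g\,dx$ and $\|f\|^2=(f,f)$. For functions of $z$ alone these are the inner product and norm of $L^2(0,h)$. We give $H^1_0(0,h)$ the norm $\|g_z\|$ and denote its dual by $H^{-1}$. Hardy's inequality states that $\|g/z\|\le2\|g_z\|$ if $g$ vanishes at $z=0$. By duality, $\|f\|_{H^{-1}}\le2\|zf\|$.

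\subsection*{Solutions}
Let $\ub(z,t)$ be the horizontal average of $u_1$, let $v=u-\ub e_1$, and let $Q(z,t)$ be the horizontal average of $v_1v_3$. The initial value $u_0$ is split in the same way into $\ub_0$ and $v_0$. The fluctuation $v$ vanishes on both walls, so that
\begin{equation}\label{QL2}
\|Q\|\le\sqrt h\,\|v\|\,\|\nabla v\| .
\end{equation}

\begin{definition}\label{D:adm}
Fix a path $X\in L^3_{\rm loc}[0,\infty)$ and $u_0\in L^2(D)^3$. Let $u\in L^2_{\rm loc}([0,\infty);H^1(D)^3)$ be divergence free and horizontally periodic, satisfy \eqref{BC} for a.e.\ $t$, and have $v\in L^\infty_{\rm loc}([0,\infty);L^2)$. We call $u$ an \emph{admissible field} if, for a.e.\ $t$, it satisfies the mean momentum balance
\begin{equation}\label{M}
(\ub(t),g)+\nu\int_0^t(\ub_z,g_z)\,dr=(\ub_0,g)+\int_0^t(Q,g_z)\,dr,\qquad g\in H_0^1(0,h),
\end{equation}
and the energy inequality
\begin{equation}\label{En}
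\frac12\|v(t)\|^2+\nu\int_0^t\|\nabla v\|^2\,dr\le\frac12\|v_0\|^2-\int_0^t(\ub_z,Q)\,dr .
\end{equation}
We call $u$ a \emph{Leray--Hopf solution} if, in addition,
\begin{equation}\label{weak}
(u(t),\varphi)+\int_0^t\nu(\nabla u,\nabla\varphi)+(u\cdot\nabla u,\varphi)\,dr=(u_0,\varphi)
\end{equation}
for a.e.\ $t$ and all smooth, divergence-free, periodic $\varphi$ vanishing on the walls.
\end{definition}

\begin{re}
The balance \eqref{M} is the case $\varphi=g(z)e_1$ of \eqref{weak}, and smooth solutions satisfy \eqref{En} with equality. The proof in \cite{FJP21} starts from an energy inequality for $u-\phi e_1$, where $\phi(z,t)$ is a background profile. Since $\|u-\phi e_1\|^2=\|v\|^2+\|\ub-\phi\|^2$ and \eqref{M} determines the evolution of the last term, \eqref{En} is the form of that inequality which does not refer to $\phi$. We impose no adaptedness on random solutions.
\end{re}

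\subsection*{Laminar flow}
The laminar profile $S(z,t)$ solves
\[
S_t=\nu S_{zz},\qquad S(0,t)=X_t,\qquad S(h,t)=0,\qquad S(\cdot,0)=\ub_0 .
\]
Precisely, with $\lambda_n=\nu n^2\pi^2/h^2$, its coefficients $a_n=\frac{n\pi}{h}(S,\sin\frac{n\pi z}{h})$ solve
\begin{equation}\label{an}
\dot a_n=\lambda_n(X_t-a_n),\qquad a_n(0)=\frac{n\pi}{h}\Big(\ub_0,\sin\frac{n\pi z}h\Big).
\end{equation}
Equivalently, $S=K*X+e^{\nu t\partial_z^2}\ub_0$. Here $e^{\nu t\partial_z^2}$ is the Dirichlet heat semigroup, $*$ is convolution in time with the path extended by zero, and
\begin{equation}\label{K}
K(z,t)=\frac{2\pi\nu}{h^2}\sum_{n\ge1}ne^{-\lambda_nt}\sin\frac{n\pi z}{h}\quad(t>0),\qquad K(z,t)=0\quad(t\le0).
\end{equation}
The function $X_t(1-z/h)$ has all its coefficients equal to $X_t$. Hence Parseval's identity gives
\begin{equation}\label{Pars}
\|S_z(t)\|^2=\frac1h\Big(X_t^2+2\sum_{n\ge1}(X_t-a_n(t))^2\Big),
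\end{equation}
and the right side is finite exactly when $S(t)$ lies in $H^1$ with boundary values $X_t$ and $0$. If the right side is locally integrable in time, then $Se_1$ is a Leray--Hopf solution. Solutions with other initial values are then obtained by the usual Galerkin method for $u-Se_1$, in which \eqref{QL2} controls the production term. We will not need this fact.

\subsection*{Energy dissipation rate}
For an admissible field we set
\[
\DD_T=\nu\int_0^T\|\nabla u\|^2\,dt,\qquad \Dl_T=\nu\int_0^T\|S_z\|^2\,dt,\qquad \eT=\frac{\DD_T}{hT}.
\]
Thus $\eT$ is the dissipation rate per unit volume averaged over $[0,T]$, as in \cite{FJP21}. For a stationary wall motion, Lemma \ref{L:lam} will show that the laminar flow dissipates at the rate
\begin{equation}\label{elam}
\elam:=\frac{\nu}{h^2}\int\Big(1+2\sum_{n\ge1}\frac{\omega^2}{\omega^2+\lambda_n^2}\Big)d\mu(\omega)\ \sim\ \frac{\nu\,\E X_0^2}{h^2}+\frac{\sqrt\nu}{h}\int|\omega|^{1/2}\,d\mu(\omega).
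\end{equation}
The equivalence follows by comparing the sum with an integral. For the OU process the $n$th term of the sum integrates to $s^2\theta/(\theta+\lambda_n)$. Since $x\coth x=1+2\sum_n x^2/(x^2+n^2\pi^2)$, this gives
\begin{equation}\label{elamOU}
\elam=\frac{\nu U^2}{h^2}+\frac{s^2\sqrt{\nu\theta}}{h}\coth\Big(h\sqrt{\theta/\nu}\Big).
\end{equation}

\begin{definition}
We denote by $\varepsilon^*$ the smallest constant such that, on an event of probability one, every admissible field satisfies $\limsup_{T\to\infty}\eT\le\varepsilon^*$.
\end{definition}

\section{Statement of the Results}\label{S:res}

\begin{thm}\label{T:OU}
Let $X$ be the stationary OU process \eqref{OU}, and let $\elam$ be given by \eqref{elamOU}. With probability one, every admissible field, and in particular every Leray--Hopf solution, satisfies
\begin{equation}\label{main}
\begin{aligned}
\limsup_{T\to\infty}\eT&\le\elam+\frac Ch\Big(|U|^3+s^3e^{-c\nu\theta/s^2}\Big),\\
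\liminf_{T\to\infty}\eT&\ge\elam-\frac Ch\,s^3e^{-c\nu\theta/s^2}.
\end{aligned}
\end{equation}
Moreover, let $1\le p<\infty$, and let $u$ be a measurable random admissible field with $\E\|u_0\|^{2p}<\infty$. Then \eqref{main} holds, with the same constants, when $\eT$ is replaced by $(\E[\eT^p])^{1/p}$.
\end{thm}

Since $\coth x\le1+1/x$, the upper bound implies \eqref{new}. It also answers the question in \cite{FJP21} about the order of the limit and the expectation.

\begin{re}
When $Uh/\nu>1$, the right side of \eqref{new} is at most a constant times that of \eqref{FJP}. It remains bounded as $U\to0$, and it is cubic rather than quartic in $s$. At fixed $s$ it grows like $\theta^{1/2}$ rather than $\theta^2$. This rate is exact: by \eqref{main}, every solution dissipates at the rate $s^2\sqrt{\nu\theta}/h+O(1)$ as $\theta\to\infty$. If instead $\sigma$ is fixed and $\theta\to\infty$, the contribution of the noise to \eqref{main} tends to zero, while \eqref{FJP} diverges.
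\end{re}

\begin{thm}\label{T:gen}
Let $X$ be a stationary wall motion. If $\int|\omega|^{1/2}d\mu=\infty$, then with probability one there is no admissible field with $\liminf_{T\to\infty}\eT<\infty$. If $\int|\omega|^{1/2}d\mu<\infty$, the following hold.
\begin{enumerate}[(i)]
\item With probability one, every admissible field satisfies
\[
\limsup_{T\to\infty}\big|\eT-\elam\big|\le C\,\frac{\E|X_0|^3}{h}.
\]
\item With $X$, $h$ and $L$ fixed,
\[
\limsup_{\nu\to0}\varepsilon^*\le\frac{\E|2X_0-U|^3+|U|^3}{16\sqrt2\,h}.
\]
\item The upper bound in {\rm(i)} is optimal among admissible fields. That is,
\[
c_0\Big(\elam+\frac{\E|X_0|^3}{h}\Big)\le\varepsilon^*\le\elam+C\,\frac{\E|X_0|^3}{h},
\]
where $c_0>0$ depends only on $\max(1,h/L)$.
\end{enumerate}
\end{thm}

For $X\equiv U>0$, part (ii) is the bound $U^3/(8\sqrt2\,h)$ of \cite{DC92}. The theorem covers stationary OU processes driven by L\'evy noise with a finite third moment. These have exponential covariance, so $\elam$ is again given by \eqref{elamOU}, with $s^2$ the variance. For a fractional OU process with Hurst index $H$, the spectral density decays like $|\omega|^{-1-2H}$, so a finite dissipation rate is possible exactly when $H>1/4$.

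\begin{re}\label{R:opt}
If $\E|X_0|^3\lesssim h\elam$, the upper bound is attained up to a constant factor by a true solution, namely the laminar flow. In the opposite regime, the fields that we construct for (iii) are admissible but are not claimed to solve \eqref{weak}.
\end{re}

Both theorems rest on the following deterministic inequality.

\begin{thm}\label{T:path}
There is an absolute constant $\kappa>0$ with the following property. Let $u$ be an admissible field, $T>0$ and $V\in\R$. Let $Y\in L^3(0,T)$ satisfy
\begin{equation}\label{sub}
\Big|\int_a^bY_t\,dt\Big|\le\kappa\sqrt{\nu(b-a)}\qquad\text{for }0\le a<b\le T.
\end{equation}
Then
\begin{align}
\DD_T-\Dl_T&\le C\Big(\|u_0\|^2+\int_0^T|X_t-Y_t|^3\,dt\Big),\label{up}\\
\DD_T-\Dl_T&\ge-C\Big(\|u_0\|^2+hV^2+\int_0^T|X_t-V-Y_t|^3\,dt\Big).\label{low}
\end{align}
In particular, $|\DD_T-\Dl_T|\le C\big(\|u_0\|^2+\int_0^T|X_t|^3\,dt\big)$.
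\end{thm}

Condition \eqref{sub} says that a wall with velocity $Y$ never travels farther than a small multiple of the viscous diffusion length. Such a component of the motion contributes nothing to the error.

\section{A pathwise bound on the energy dissipation}\label{S:path}

In this section the path $X$ and the admissible field $u$ are fixed. Let
\[
\WW_T=L^2(0,T;H_0^1(0,h))\cap H^1(0,T;H^{-1}),
\]
with the norm
\[
[\psi]_T=\sqrt2\sup_{0\le t\le T}\|\psi(t)\|+\Big(\nu\int_0^T\|\psi_z\|^2dt\Big)^{1/2}+\Big(\frac1\nu\int_0^T\|\psi_t\|_{H^{-1}}^2dt\Big)^{1/2}.
\]
We use three standard facts \cite{LM72}. The space $\WW_T$ embeds in $C([0,T];L^2)$. Integration by parts in time is valid in $\WW_T$. The heat equation with an initial value in $L^2$ and a source in $L^2(0,T;H^{-1})$ has a unique solution in $\WW_T$. In particular, the energy identity gives
\begin{equation}\label{free}
[e^{\nu t\partial_z^2}f]_T\le C\|f\|.
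\end{equation}

By \eqref{QL2}, $Q\in L^2(0,T;L^2)$. Let $m\in\WW_T$ solve
\begin{equation}\label{m}
m_t-\nu m_{zz}=-Q_z,\qquad m(0)=0.
\end{equation}
By \eqref{M}, the coefficients of $\ub-m$ solve \eqref{an}. Hence $\ub=S+m$, and $S\in L^2(0,T;H^1)$. We write
\[
\EE_T=\nu\int_0^T\|\nabla(u-Se_1)\|^2dt=\nu\int_0^T\|m_z\|^2+\|\nabla v\|^2\,dt .
\]

There are two ways to estimate an integral against $Q$. The first is Hardy's inequality, which gives
\begin{equation}\label{hardy}
\int_0^h\frac{|Q|}{z^2}\,dz\le\Big\|\frac{v_1}z\Big\|\,\Big\|\frac{v_3}z\Big\|\le2\|\nabla v\|^2 .
\end{equation}
The second is to test \eqref{m} with $\psi\in\WW_T$, which gives
\begin{equation}\label{pair}
\int_0^T(\psi_z,Q)\,dt=(m(T),\psi(T))+\int_0^T\nu(m_z,\psi_z)-\langle\psi_t,m\rangle\,dt .
\end{equation}
We will split $S$ into one part for each method.

\begin{lem}\label{L:energy}
Suppose that $S=\phi+\psi$ on $(0,T)$, where $\psi\in\WW_T$ and $\int_0^h|\phi_zQ|\,dz\le\frac\nu2\|\nabla v\|^2$ for a.e.\ $t$. Then $\EE_T\le\|u_0\|^2+[\psi]_T^2$.
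\end{lem}

\begin{proof}
Put $N_t^2=\frac12\|m(t)\|^2+\nu\int_0^t\|m_z\|^2dr$. By \eqref{m}, $N_t^2=\int_0^t(m_z,Q)\,dr$. Adding this to \eqref{En} and discarding $\|v(t)\|^2$, we get
\[
N_t^2+\nu\int_0^t\|\nabla v\|^2dr\le\frac12\|u_0\|^2-\int_0^t(S_z,Q)\,dr
\]
for a.e.\ $t$. Both sides are continuous, so this holds at $t=T$. By \eqref{pair},
\[
\Big|\int_0^T(\psi_z,Q)\,dt\Big|\le[\psi]_TN_T\le\frac12[\psi]_T^2+\frac12N_T^2 .
\]
The contribution of $\phi$ is at most $\frac\nu2\int_0^T\|\nabla v\|^2dt$. Therefore $N_T^2+\nu\int_0^T\|\nabla v\|^2dt\le\|u_0\|^2+[\psi]_T^2$.
\end{proof}

The splitting uses the following kernel estimate, which is proved in the Appendix.

\begin{lem}\label{L:K}
Let $\nu=1$. For $0<z\le h$, $t\in\R$ and $i,j\in\{0,1\}$,
\[
|\partial_z^i\partial_t^jK(z,t)|\le Cz^{1-i}(z^2+|t|)^{-3/2-j}.
\]
\end{lem}

\begin{lem}\label{L:split}
Let $Y,Z\in L^3(0,T)$, extended by zero to $\R$.
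\begin{enumerate}[(i)]
\item If $|\int_a^bY\,dt|\le\gamma\sqrt{\nu(b-a)}$ for all $a<b$, then $|\partial_z(K*Y)|\le C_1\gamma\nu z^{-2}$, where $C_1$ is an absolute constant.
\item For every $\beta>0$ we can write $K*Z=\phi+\psi$ on $(0,T)$, with $\psi\in\WW_T$ and
\[
|\phi_z|\le\frac{\beta\nu}{z^2},\qquad[\psi]_T^2\le\frac C\beta\int_0^T|Z_t|^3\,dt.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Multiplying times by $\nu$ and dividing velocities by $\nu$, we may assume that $\nu=1$.

(i) Fix $t$ and put $F(r)=\int_{t-r}^tY$, so that $|F(r)|\le\gamma\sqrt r$. Integrating by parts and using Lemma \ref{L:K},
\[
|\partial_z(K*Y)(z,t)|=\Big|\int_0^\infty K_{zt}(z,r)F(r)\,dr\Big|\le C\gamma\int_0^\infty\frac{\sqrt r\,dr}{(z^2+r)^{5/2}}=\frac{2C\gamma}{3z^2}.
\]

(ii) We may assume that $Z\ne0$. Let $P=K*Z$ and
\[
G(z,t)=\int_\R\frac{z\,|Z_r|}{(z^4+(t-r)^2)^{3/4}}\,dr .
\]
By Lemma \ref{L:K}, and by differentiating the kernel of $G$,
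\begin{equation}\label{PG}
|P|+z|P_z|+z^2|P_t|\le CG,\qquad z|G_z|+z^2|G_t|\le CG.
\end{equation}
The kernel of $G$ is $z^{-2}k(t/z^2)$, where $k(y)=(1+y^2)^{-3/4}$ is even, integrable, and decreasing in $|y|$. Let $\mathcal MZ$ be the Hardy--Littlewood maximal function of $Z$. The standard bound for such kernels \cite[Chapter III]{St70} and H\"older's inequality give, respectively,
\begin{equation}\label{Gb}
G(z,t)\le C\,\mathcal MZ(t),\qquad G(z,t)\le Cz^{-2/3}\|Z\|_{L^3}.
\end{equation}

Fix a smooth function $\eta$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and define
\[
\zeta=\eta(zG/\beta),\qquad\psi=\zeta P,\qquad\phi=(1-\zeta)P .
\]
The derivatives of $\zeta$ vanish unless $\beta\le zG\le2\beta$. Hence \eqref{PG} gives $z|\zeta_z|+z^2|\zeta_t|\le C$, and then
\[
z|\phi_z|\le CG\,1_{\{zG\le2\beta\}},\qquad|\psi|+z|\psi_z|+z^2|\psi_t|\le CG\,1_{\{zG\ge\beta\}} .
\]
The first inequality implies $|\phi_z|\le C\beta z^{-2}$.

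By \eqref{Gb}, at every point where $zG\ge\beta$ we have both
\[
z\ge z_1(t):=\frac{c\beta}{\mathcal MZ(t)}\qquad\text{and}\qquad z\ge z_0:=\frac{c\beta^3}{\|Z\|_{L^3}^3}.
\]
So the $C^1$ function $\psi$ vanishes near $z=0$. It vanishes at $z=h$ because $K$ does. Using $\|\psi_t\|_{H^{-1}}\le2\|z\psi_t\|$, we find
\begin{align*}
\|\psi_z(t)\|^2+\|\psi_t(t)\|_{H^{-1}}^2&\le C\,\mathcal MZ(t)^2\int_{z_1(t)}^\infty\frac{dz}{z^2}\le\frac C\beta\,\mathcal MZ(t)^3,\\
\|\psi(t)\|^2&\le C\|Z\|_{L^3}^2\int_{z_0}^\infty\frac{dz}{z^{4/3}}\le\frac C\beta\|Z\|_{L^3}^3 .
\end{align*}
The maximal inequality $\|\mathcal MZ\|_{L^3}\le C\|Z\|_{L^3}$ now gives the bound on $[\psi]_T$. Replacing $\beta$ by a small absolute multiple of itself finishes the proof.
\end{proof}

These lemmas will control $\EE_T$. To compare $\DD_T$ with $\Dl_T$ we also need the cross term between $S$ and $m$, which we compute by reflecting time. For $0<t<2T$ let $\tilde X_t=X_{\min(t,2T-t)}$, and let $\tilde S$ be the laminar profile with wall velocity $\tilde X$ and initial value $\ub_0$. Thus $\tilde S=S$ on $(0,T)$. For a function $f$ on $(0,2T)$, put
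\[
f^\sharp(t)=f(t)-f(2T-t),\qquad 0<t\le T.
\]

\begin{lem}\label{L:cross}
We have $\DD_T-\Dl_T=\EE_T+\int_0^T(\tilde S^\sharp_z,Q)\,dt$.
\end{lem}

\begin{proof}
Expanding the square gives $\DD_T-\Dl_T=\EE_T+2\nu\int_0^T(S_z,m_z)\,dt$. Let $\chi\in\WW_T$ solve the backward problem
\[
-\chi_t-\nu\chi_{zz}=-2\nu S_{zz},\qquad\chi(T)=0 .
\]
By \eqref{pair}, $\int_0^T(\chi_z,Q)\,dt=2\nu\int_0^T(S_z,m_z)\,dt$. The coefficients $\chi_n=\frac{n\pi}h(\chi,\sin\frac{n\pi z}h)$ satisfy
\[
-\dot\chi_n+\lambda_n\chi_n=2\lambda_n(a_n-X_t),\qquad\chi_n(T)=0 .
\]
By \eqref{an} and the symmetry of $\tilde X$, the coefficients of $\tilde S^\sharp$ solve the same problem. Hence $\chi=\tilde S^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:path}]
Take $\kappa=1/(32C_1)$. Put $Z=X-V-Y$ and
\[
B(V)=\|u_0\|^2+hV^2+\int_0^T|Z_t|^3\,dt .
\]
Let $\tilde Y$ and $\tilde Z$ be the reflections of $Y$ and $Z$. Then $\tilde Y$ satisfies \eqref{sub} on $(0,2T)$ with $2\kappa$ in place of $\kappa$. By linearity,
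\[
\tilde S=V(1-z/h)+K*\tilde Y+K*\tilde Z+e^{\nu t\partial_z^2}\big(\ub_0-V(1-z/h)\big).
\]
Apply Lemma \ref{L:split} on $(0,2T)$ with $\beta=1/16$, and apply \eqref{free} to the last term. We obtain
\begin{equation}\label{dec}
\tilde S=V(1-z/h)+\phi+\psi,\qquad|\phi_z|\le\frac{\nu}{8z^2},\qquad[\psi]_{2T}^2\le CB(V).
\end{equation}

The steady term cancels under reflection, so $\tilde S^\sharp=\phi^\sharp+\psi^\sharp$. By \eqref{hardy},
\[
\int_0^T\!\!\int_0^h|\phi^\sharp_zQ|\,dz\,dt\le\frac12\EE_T .
\]
Since $\psi^\sharp(T)=0$, the identity \eqref{pair} gives
\[
\Big|\int_0^T(\psi_z^\sharp,Q)\,dt\Big|\le[\psi^\sharp]_T\,\EE_T^{1/2}\le\frac12\EE_T+CB(V).
\]
Lemma \ref{L:cross} now yields
\[
-CB(V)\le\DD_T-\Dl_T\le2\EE_T+CB(V).
\]
The left inequality is \eqref{low}; note that it did not use \eqref{En}. For \eqref{up}, take $V=0$. By \eqref{dec} and \eqref{hardy}, Lemma \ref{L:energy} applies and gives $\EE_T\le CB(0)$.
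\end{proof}

\section{Estimation of the long-time average}\label{S:avg}

From now on $X$ is a stationary wall motion. Its paths are almost surely in $L^3_{\rm loc}$. The null sets in this section depend only on $X$ and the parameters, and not on the admissible field.

\begin{lem}\label{L:lam}
With probability one, $\Dl_T/(hT)\to\elam\in[0,\infty]$ for every $\ub_0\in L^2(0,h)$.
\end{lem}

\begin{proof}
Let $a_n^*(t)=\int_{-\infty}^t\lambda_ne^{-\lambda_n(t-r)}X_r\,dr$ be the stationary solution of the equation in \eqref{an}, and put
\[
e^*_t=\frac\nu{h^2}\Big(X_t^2+2\sum_{n\ge1}(X_t-a_n^*(t))^2\Big).
\]
This process is nonnegative, stationary and ergodic. Since
\[
\E(X_0-a_n^*(0))^2=\int\Big|1-\frac{\lambda_n}{\lambda_n+i\omega}\Big|^2d\mu=\int\frac{\omega^2}{\omega^2+\lambda_n^2}\,d\mu,
\]
its mean is $\elam$. Next, $a_n(t)-a_n^*(t)=e^{-\lambda_nt}(a_n(0)-a_n^*(0))$ and $\|\ub_0\|^2=\frac{2\nu}h\sum_na_n(0)^2/\lambda_n$. So \eqref{Pars} and the triangle inequality show that $(\Dl_T)^{1/2}$ and $(h\int_0^Te_t^*\,dt)^{1/2}$ differ by at most $R^{1/2}$, where
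\begin{equation}\label{R}
R=\|\ub_0\|^2+\frac{2\nu}h\sum_{n\ge1}\frac{a_n^*(0)^2}{\lambda_n}.
\end{equation}
The series has finite expectation because $\E a_n^*(0)^2\le\E X_0^2$. Birkhoff's ergodic theorem, applied to $e^*$, completes the proof.
\end{proof}

By Birkhoff's theorem we also have $T^{-1}\int_0^T|X_t|^3dt\to\E|X_0|^3$ almost surely. Dividing the last inequality of Theorem \ref{T:path} by $hT$ and using Lemma \ref{L:lam} proves the first assertion of Theorem \ref{T:gen}, part (i), and the upper bound in part (iii).

\subsection{The Ornstein--Uhlenbeck process}
We prove \eqref{main} by choosing $Y$ to be the sum of the small Haar components of $\xi=X-U$. The verification of \eqref{sub} is the classical estimate of Ciesielski \cite{C60}.

Let $\tau_j=2^j/\theta$ for $j\in\mathbb Z$. The intervals of level $j$ are $I=[k\tau_j,(k+1)\tau_j)$, $k=0,1,\dots$. Let $H_I$ equal $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere, and put $c_I=|I|^{-1}\int\xi H_I\,dt$. Fix an integer $J\ge0$, and let $\xi^J_t$ be the average of $\xi$ over the interval of level $J$ containing $t$. In $L^2_{\rm loc}[0,\infty)$,
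\[
\xi=\xi^J+\sum_{j\le J}\sum_{|I|=\tau_j}c_IH_I .
\]
Define
\[
Y=\sum_{j\le J}\sum_{|I|=\tau_j}c_I\,1_{\{|c_I|\le b_j\}}H_I,\qquad b_j=\frac{\kappa}{14}\sqrt{\frac\nu{\tau_j}},\qquad Z=\xi-Y.
\]
At each level, only the intervals containing $a$ or $b$ contribute to $\int_a^bY\,dt$. Therefore
\[
\Big|\int_a^bY\,dt\Big|\le2\sum_{j\in\mathbb Z}b_j\min(\tau_j,b-a)\le\frac{\kappa}{14}\cdot\frac{4}{1-2^{-1/2}}\sqrt{\nu(b-a)}\le\kappa\sqrt{\nu(b-a)} .
\]

Each $c_I$ is a centered Gaussian variable. If $|I|=\tau_j$, integrating the covariance gives $\E c_I^2\le2s^2/(\theta\tau_j)$. In the same way, $\E(\xi_t^J)^2\le2s^22^{-J}$. Since $\int H_I=0$ and $\E(\xi_t-\xi_r)^2\le2s^2\theta|t-r|$, we also have $\E c_I^2\le2s^2\theta\tau_j$. Thus
\[
\E c_I^2\le w_j^2:=2s^22^{-|j|},\qquad\text{and}\qquad\frac{b_j^2}{w_j^2}\ge\frac{c\nu\theta}{s^2}\quad\text{for all }j.
\]
A centered Gaussian variable $g$ with variance at most $w^2$ satisfies $\E[|g|^31_{\{|g|>b\}}]\le Cw^3e^{-b^2/(4w^2)}$. At each time $t$, the difference $Z_t-\xi_t^J$ is a sum of terms $\pm c_I1_{\{|c_I|>b_j\}}$, one for each level $j\le J$. Minkowski's inequality therefore gives
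\begin{equation}\label{Z3}
\Big(\frac1{\tau_J}\E\int_0^{\tau_J}|Z_t|^3dt\Big)^{1/3}\le Cs\,2^{-J/2}+Cs\,e^{-c\nu\theta/s^2}\sum_{j\in\mathbb Z}2^{-|j|/2}.
\end{equation}

The integrals of $|Z|^3$ over consecutive intervals of level $J$ form a stationary sequence, which is ergodic because $X$ is mixing. Hence, almost surely, $Y\in L^3_{\rm loc}$ and $T^{-1}\int_0^T|Z_t|^3dt$ converges to the cube of the left side of \eqref{Z3}. Now apply \eqref{up}, where $X-Y=U+Z$, and \eqref{low} with $V=U$. Divide by $hT$, let $T\to\infty$ using Lemma \ref{L:lam}, and then let $J\to\infty$. This proves \eqref{main}.

\subsection{The limit of small viscosity}
We prove Theorem \ref{T:gen}(ii), using the piecewise linear profile of \cite{DC92} for a smooth approximation of $X$.

Let $\|\cdot\|_\ell$ denote the norm restricted to the layer $0<z<\ell$. Incompressibility and Fourier series in $x_1,x_2$ give $\|\partial_zv_3\|_\ell^2\le\sum_{i,j\le2}\|\partial_iv_j\|_\ell^2$. Hence $\|\partial_zv_1\|_\ell^2+2\|\partial_zv_3\|_\ell^2\le\|\nabla v\|_\ell^2$. For $z<\ell$ it follows that
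\[
|Q(z)|\le z\|\partial_zv_1\|_\ell\,\|\partial_zv_3\|_\ell\le\frac{z}{2\sqrt2}\|\nabla v\|_\ell^2,
\]
and so
\begin{equation}\label{layer}
\frac1\ell\int_0^\ell|Q|\,dz\le\frac{\ell}{4\sqrt2}\|\nabla v\|_\ell^2 .
\end{equation}
The same estimate holds at the top wall.

Fix units and $\delta\in(0,1/2)$. By truncating $X$ and mollifying in time, we obtain a stationary wall motion $X^1$, which is a stationary functional of $X$, such that
\[
\E|X_0-X_0^1|^3\le\delta^2,\qquad|X^1_t|+|\dot X^1_t|\le\Lambda
\]
for a deterministic constant $\Lambda$. The process $X^1$ does not depend on $\nu$. Put
\[
d_t=\sqrt{(X_t^1-U/2)^2+\delta^2},\quad d'=\sqrt{U^2/4+\delta^2},\quad\ell_t=\frac{2\sqrt2(1-\delta)\nu}{d_t},\quad\ell'=\frac{2\sqrt2(1-\delta)\nu}{d'} .
\]
For small $\nu$, both lengths are less than $h/2$. Let $\phi^1(\cdot,t)$ equal $X_t^1$ at $z=0$, $U/2$ on $[\ell_t,h-\ell']$, and $0$ at $z=h$, and let it be linear in the two layers. By \eqref{layer} and direct calculation,
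\[
\int_0^h|\phi_z^1Q|\,dz\le\frac{(1-\delta)\nu}2\|\nabla v\|^2,\qquad\nu\|\phi_z^1\|^2\le\frac{d_t^3+d'^3}{2\sqrt2(1-\delta)} .
\]
Also $|\phi_t^1|\le2\Lambda\,1_{\{z<\ell_t\}}$, so $\|\phi_t^1\|_{H^{-1}}\le C\Lambda(\nu/\delta)^{3/2}$.

Let $S^1=K*X^1$. The spectral measure of $X^1$ has a finite second moment, so by \eqref{elam} the laminar rate of $X^1$ is $O(\sqrt\nu)$. We have $\|S_t^1\|_{H^{-1}}\le\nu\|S_z^1\|$, and $\|S^1(t)\|$ is bounded in time by \eqref{an}. Thus $\psi^1=S^1-\phi^1$ belongs to $\WW_T$. By Lemma \ref{L:lam} and Birkhoff's theorem, almost surely
\[
\limsup_{T\to\infty}\frac{[\psi^1]_T}{\sqrt T}\le\Big(\frac{\E d_0^3+d'^3}{2\sqrt2(1-\delta)}\Big)^{1/2}+O(\nu^{1/4}),
\]
where the last term is deterministic and depends on $\delta$.

Lemma \ref{L:split}(ii) with $\beta=\delta/4$ gives $K*(X-X^1)=\phi^2+\psi^2$, with
\[
\int_0^h|\phi_z^2Q|\,dz\le\frac{\delta\nu}2\|\nabla v\|^2,\qquad\limsup_{T\to\infty}\frac{[\psi^2]_T^2}{T}\le C\delta .
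\]
Apply Lemma \ref{L:energy} with $\phi=\phi^1+\phi^2$ and $\psi=\psi^1+\psi^2+e^{\nu t\partial_z^2}\ub_0$. Since $\DD_T^{1/2}\le(\Dl_T)^{1/2}+\EE_T^{1/2}$, and $\elam\to0$ as $\nu\to0$, we conclude that
\[
\limsup_{\nu\to0}\sqrt{h\varepsilon^*}\le\Big(\frac{\E d_0^3+d'^3}{2\sqrt2(1-\delta)}\Big)^{1/2}+C\sqrt\delta .
\]
As $\delta\to0$, the numerator tends to $\frac18(\E|2X_0-U|^3+|U|^3)$. This proves (ii).

\section{Estimation of the moments}\label{S:mom}

We now complete the proof of Theorem \ref{T:OU}. By Theorem \ref{T:path} and the proof of Lemma \ref{L:lam},
\begin{equation}\label{dom}
\eT\le\frac1T\int_0^T\Big(2e_t^*+\frac Ch|X_t|^3\Big)dt+\frac{C(R+\|u_0\|^2)}{hT},
\end{equation}
with $R$ as in \eqref{R}. For the OU process, $e_0^*$ and the series in $R$ are sums of squares of Gaussian variables, and both have finite mean. Every Gaussian variable $g$ satisfies $(\E|g|^{2p})^{1/p}\le C_p\,\E g^2$. By Minkowski's inequality, both sums therefore have finite $p$th moments.

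It follows that the integrand in \eqref{dom} is a stationary process with a finite $p$th moment. By the mean ergodic theorem, its time averages converge in $L^p$. The last term of \eqref{dom} tends to zero in $L^p$ because $\E\|u_0\|^{2p}<\infty$. Hence $\langle\epsilon\rangle_{T_k}^p$ is uniformly integrable along every sequence $T_k\to\infty$. Fatou's lemma, and its reverse form for uniformly integrable sequences, now transfer the two almost sure bounds \eqref{main} to $(\E[\eT^p])^{1/p}$.

\begin{re}
For $p=1$ the argument does not use that $X$ is Gaussian. So the bounds in Theorem \ref{T:gen}(i) and (ii) also hold for the expected dissipation rate whenever $\E\|u_0\|^2<\infty$.
\end{re}

\section{Optimality of the estimate}\label{S:opt}

It remains to prove the lower bound in Theorem \ref{T:gen}(iii). We rescale so that $\nu=1$. The construction uses fields that carry a unit momentum flux across the channel at a cost of order $1/\ell$. The following lemma is proved in the Appendix.

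\begin{lem}\label{L:Busse}
There is a constant $C_2\ge1$, depending only on $\max(1,h/L)$, with the following property. For each $\ell=2^{-J}h$ with $J\ge1$, there is a smooth, periodic, divergence-free field $b^\ell(x_2,z)$, with zero horizontal average and vanishing near the walls, such that
\[
\|b^\ell\|^2\le C_2h,\qquad\frac1{C_2\ell}\le\|\nabla b^\ell\|^2\le\frac{C_2}\ell .
\]
The horizontal average $q^\ell$ of $b_1^\ell b_3^\ell$ satisfies $0\le q^\ell\le1$, and $q^\ell=1$ on $[\ell,h-\ell]$.
\end{lem}

Put $M=\E|X_0|^3$ and $\gamma=1/(2C_2+4)$. If $h\elam\ge\gamma^3M/8$, the laminar flow gives the required lower bound. So we assume that $h\elam<\gamma^3M/8$.

\subsection*{The field}
Choose $A$ so that $\E[|X_0|^31_{\{\gamma|X_0|>A\}}]\le M/4$, and define
\[
\alpha_t=\gamma|X_t|\,1_{\{2/h\le\gamma|X_t|\le A\}} .
\]
Since $\elam\ge\E X_0^2/h^2$, we have
\[
\E\big[|X_0|^31_{\{\gamma|X_0|<2/h\}}\big]\le\frac{2\,\E X_0^2}{\gamma h}\le\frac{2h\elam}{\gamma}\le\frac M4 .
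\]
Therefore
\begin{equation}\label{alpha}
\E\alpha_0^3\ge\frac{\gamma^3M}2>h\elam .
\end{equation}
When $\alpha_t=0$, put $v(t)=0$. Otherwise choose $\ell=\ell_t$ of the form $2^{-J}h$, $J\ge1$, with $\ell\le1/\alpha_t<2\ell$, and put
\[
v(t)=\alpha_t\big(\operatorname{sgn}(X_t)\,b_1^\ell,\ b_2^\ell,\ b_3^\ell\big)^\top .
\]
This field is divergence free because it does not depend on $x_1$. With $\tau_t=\alpha_t^2\operatorname{sgn}X_t$ we have $Q=\tau_tq^\ell$, and Lemma \ref{L:Busse} gives
\begin{equation}\label{vb}
\|v\|^2\le C_2A^2h,\qquad\frac{\alpha_t^3}{C_2}\le\|\nabla v\|^2\le2C_2\alpha_t^3,\qquad\|Q-\tau_t\|^2\le2\alpha_t^3 .
\end{equation}
Take $\ub_0=0$, define $m$ by \eqref{m}, and let $\ub=S+m$ and $u=\ub e_1+v$. By Lemma \ref{L:lam}, $S\in L^2_{\rm loc}([0,\infty);H^1)$ almost surely. So $u$ has the regularity required in Definition \ref{D:adm}, and it satisfies \eqref{BC} and \eqref{M}.

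\subsection*{The energy inequality}
Since $\int_0^hm_z\,dz=0$, equation \eqref{m} gives $\int_0^t\|m_z\|^2dr\le\int_0^t(m_z,Q-\tau)\,dr$. By \eqref{vb} it follows that $\int_0^t\|m_z\|^2dr\le2\int_0^t\alpha^3\,dr$. Next, $\int_0^h\ub_z\,dz=-X$ and $\tau X=\alpha^3/\gamma$. Hence
\[
-(\ub_z,Q)=\frac{\alpha^3}\gamma-(\ub_z,Q-\tau)\ge\Big(\frac1\gamma-1\Big)\alpha^3-\|S_z\|^2-\|m_z\|^2 .
\]
Integrating in time, and using \eqref{vb} and the choice of $\gamma$, we obtain
\[
-\int_0^t(\ub_z,Q)\,dr-\int_0^t\|\nabla v\|^2dr\ge\int_0^t\alpha^3\,dr-\Dl_t .
\]
By \eqref{alpha}, Birkhoff's theorem and Lemma \ref{L:lam}, the right side almost surely tends to $+\infty$. Being continuous, it is bounded below on $[0,\infty)$. Since $\|v(t)\|$ is bounded, \eqref{En} holds once $u_0=v_0$ is taken to be a sufficiently large random multiple of $b^{h/2}$. (Definition \ref{D:adm} involves $v_0$ only through its norm.)

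Thus $u$ is almost surely admissible. By \eqref{vb} and \eqref{alpha},
\[
\liminf_{T\to\infty}\eT\ge\frac{\E\alpha_0^3}{C_2h}\ge\frac{\gamma^3M}{2C_2h}\ge\frac{\gamma^3}{4C_2}\Big(\elam+\frac Mh\Big).
\]
This completes the proof of Theorem \ref{T:gen}.

\section{Conclusion and Commentary}\label{S:con}

We have separated the dissipation produced by a randomly moving wall into two parts. The laminar part is determined by the spectrum of the wall velocity and contains all dependence on its roughness. The remainder is at most of the Kolmogorov size $\E|X_0|^3/h$. This holds along almost every path, without any restriction on the Reynolds number or on the mean speed.

Our optimality result has a limitation. When the laminar term dominates, we determine the dissipation of every solution to leading order. When the cubic term dominates, we show that it is attained by admissible fields, but we do not know whether it is attained by solutions of the Navier--Stokes equations. For a wall with constant speed, this is the classical open question of whether plane Couette flow can dissipate at a rate of order $U^3/h$ as $\nu\to0$. Empirical friction laws suggest a logarithmic correction. Theorem \ref{T:gen}(iii) shows that, for every stationary wall motion, a proof of such a correction would have to use more than \eqref{M} and \eqref{En}.

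\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L:K}]
By scaling we may take $h=1$. For $t\ge1$, the series \eqref{K} and $|\sin n\pi z|\le n\pi z$ give $|\partial_z^i\partial_t^jK|\le Cz^{1-i}e^{-\pi^2t}$, which suffices. For $0<t\le1$, Poisson summation gives
\[
K(z,t)=\sum_{n\in\mathbb Z}K_0(z+2n,t),\qquad K_0(z,t)=\frac{z\,e^{-z^2/(4t)}}{\sqrt{4\pi}\,t^{3/2}} .
\]
The term $n=0$ satisfies
\[
|\partial_z^i\partial_t^jK_0|\le Cz^{1-i}t^{-3/2-j}e^{-z^2/(8t)}\le Cz^{1-i}(z^2+t)^{-3/2-j}.
\]
The sum of the other terms is smooth on $[-1,1]\times[0,1]$ and odd in $z$. Its corresponding derivative is therefore bounded by $Cz^{1-i}$, which suffices because $z^2+t\le2$. Finally, for $z>0$ all derivatives of $K$ tend to zero as $t\downarrow0$, so the extension by zero to $t\le0$ is smooth.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Busse}]
In this proof constants may depend on $\max(1,h/L)$. Fix $\rho\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\rho(y-j)^2=1$ for all $y\in\R$, and set
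\[
\rho_j(z)=\rho\Big(\log_2\frac z{h-z}-j\Big),\qquad h_j=2^{-|j|}h,\qquad k_j=\frac{2\pi}L\,2^{|j|}\Big\lceil\frac Lh\Big\rceil .
\]
On the support of $\rho_j$, the distance to the nearer wall is comparable to $h_j$. Therefore $\|\rho_j\|^2\sim h_j$, and the $i$th derivative of $\rho_j$ is bounded by $Ch_j^{-i}$ for $i\le2$. Also $k_j\sim1/h_j$. Define
\[
b^\ell=\sqrt2\sum_{|j|\le J}\Big(\rho_j\cos k_jx_2,\ -\frac{\rho_j'}{k_j}\sin k_jx_2,\ \rho_j\cos k_jx_2\Big)^\top .
\]
Each term is periodic, divergence free and has zero horizontal average.

Two different terms overlap only if their indices are consecutive, and then their wavenumbers differ. So cross terms vanish in all horizontal averages. This gives
\[
q^\ell=\sum_{|j|\le J}\rho_j^2,\qquad\|b^\ell\|^2\le C\sum_{|j|\le J}h_j\le Ch,\qquad\|\nabla b^\ell\|^2\sim\sum_{|j|\le J}\frac1{h_j}\sim\frac1\ell .
\]
In particular $0\le q^\ell\le1$. On $[\ell,h-\ell]$ we have $|\log_2(z/(h-z))|\le J$, and hence $q^\ell=1$ there.
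\end{proof}

\end{document}
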